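\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amssymb,amsmath,bm}

\begin{document}

\title{Optimal Topological Gap of a Creutz Ladder in a Weakly Shaken 1D Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest direct gap that weak periodic shaking can open between topological $s$-$p$ Floquet bands of a 1D optical lattice. The two-photon resonances used so far give a gap quadratic in the rms shaking amplitude $\alpha$. We prove that the optimum over all periods and waveforms scales as $\alpha^{4/3}$, and we obtain its exact prefactor. The optimum is attained by a slow tone combined with a frequency comb, both for the Creutz ladder and for a topological charge pump. Every winding number $w\neq0$ can be reached, with an optimal gap of order $|w|^{-1/6}\alpha^{4/3}$. We also bound the effect of the higher bands, and show that an indirect gap cannot improve on the quadratic law.
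\end{abstract}

\maketitle

Periodic driving is now a standard way of giving topological character to the Bloch bands of ultracold atoms~\cite{Cooper19,Eckardt17}. The usefulness of such a Floquet band depends largely on its gap, which sets the time needed to load the band and to operate a Thouless pump~\cite{Thouless83}. Driving harder enlarges the gap, but it also increases heating and atom loss. It is therefore important to know how large a topological gap can be obtained at a given driving strength.

A rigidly shaken 1D lattice is the simplest setting for this question. Its one-photon $s$-$p$ coupling is even in quasimomentum and topologically trivial, whereas the two-photon coupling is odd~\cite{Zheng14,Zhang14}. Kang, Han, and Shin~\cite{Kang20} used the latter to realize a Creutz ladder~\cite{Creutz99}, and proposed a two-tone version of the charge pump of Ref.~\cite{Sun17}. The pump was later analyzed in detail~\cite{KangShin20} and demonstrated~\cite{Sandholzer22,Minguzzi22}. In all of these schemes the topological gap is of second order in the shaking amplitude. Modulating the lattice depth provides further couplings~\cite{Bae24}, including an odd one at first order~\cite{Zhao26}, but it requires control over the shape of the potential. Shaking amounts to a uniform force, which is also what light exerts on electrons in a crystal. Polychromatic drives have been optimized for several other purposes~\cite{Verdeny14,Castro22}, and the gaps of static Chern insulators have been bounded~\cite{Onishi24}. To our knowledge, it has not been determined whether the quadratic law is an inherent limit of shaking.

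In this Letter, we show analytically that it is not, and we find the actual limit. At rms amplitude $\alpha\to0$, the largest direct topological gap is proportional to $\alpha^{4/3}$. We prove an upper bound valid for every period and waveform, and construct a drive that attains it, including the prefactor. The same drive supports a charge pump with an adiabatic cycle time of order $\alpha^{-4/3}$, in place of $\alpha^{-2}$.

We consider noninteracting atoms of mass $m$ in the potential $-\frac{V_L}{2}\cos2\pi[x-x_0(t)]$ of any fixed depth $V_L>0$, with $\hbar$ and the lattice spacing set to unity. The position $x_0(t)$ has an arbitrary period $T=2\pi/\Omega$. We describe the drive by its Peierls phase
\begin{equation}
f(t)=-m\dot x_0(t)=\sum_{n\neq0}a_ne^{-in\Omega t},\qquad \langle f^2\rangle\le\alpha^2,
\end{equation}
where $\langle\cdot\rangle$ is the time average. It is proportional to the frequency difference of the lattice beams, and we call $\langle f^2\rangle$ the driving power. Projected onto the exact $s$ and $p$ Bloch states, the Hamiltonian in the comoving frame is, up to a scalar,
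\begin{equation}
H_q(t)=\tfrac12[\omega(q)+f(t)\omega'(q)]\sigma_z+f(t)v(q)\sigma_x .
\label{model}
\end{equation}
Here $\omega=E_p-E_s$ is the transition frequency and $v>0$ is the interband velocity matrix element. Both are even in $q$. We make no tight-binding or rotating-wave approximation.

Write the one-period propagator as $U=u_0-i\bm u\cdot\bm\sigma$. The direct gap $\Delta$ is the smallest distance, modulo $\Omega$, between the two quasienergies at equal $q$. If $\Delta>0$, the Floquet bands have pseudo-spins $\pm\bm u/|\bm u|$. For an even waveform, $f(-t)=f(t)$, the vector $\bm u$ lies in the $xz$ plane. It then has a winding number $w$, and the Zak phase is $\pi w$ modulo $2\pi$. The Creutz ladder of Ref.~\cite{Kang20} has $|w|=1$. A pump is a continuous loop of waveforms, not necessarily even, for which $\bm u/|\bm u|$ has a nonzero Chern number. Its gap is the minimum of $\Delta$ along the loop.

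Let $\Delta_w(\alpha)$ and $\Delta_{\rm pump}(\alpha)$ be the suprema of these gaps over all drives of power at most $\alpha^2$. Our main result is that, as $\alpha\to0$,
\begin{equation}
\Delta_{\pm1}\simeq\Delta_{\rm pump}\simeq\Delta_*\equiv
\frac{1}{\sqrt2}\Big(\frac{\kappa}{I}\Big)^{1/3}\alpha^{4/3},
\label{main}
\end{equation}
where $\simeq$ means that the ratio tends to one, and
\begin{equation}
\kappa=\max_q v|\omega'|,\qquad I=\int_0^\pi\frac{|\omega'|}{v^2}\,dq .
\end{equation}
Furthermore, for each fixed integer $w\ne0$,
\begin{equation}
\frac{1-o(1)}{|w|^{1/6}}\le\frac{\Delta_w}{\Delta_*}\le
\min\Big\{1,\frac{2.44}{|w|^{1/6}}\Big\}+o(1).
\label{wind}
\end{equation}
The proofs are given in the Supplemental Material.

The exponent results from a competition between two demands on the power. The folded bands cross at the momenta $\pm q_n$ where $\omega(q_n)=n\Omega$. To second order in the drive, the couplings there are
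\begin{equation}
B_n^\pm=v_n(a_n\pm\omega_n'\chi_n),\qquad
\chi_n=-\sum_{l\ne0}\frac{a_la_{n-l}}{l\Omega},
\label{B}
\end{equation}
with $v_n=v(q_n)$ and $\omega_n'=\omega'(q_n)$. The two terms correspond to the direct and cross inter-leg links of the ladder. A topological band with gap $\Delta=2g$ needs a cross term of size $g$ at one crossing. Because of the denominator $l\Omega$, this costs less power when one of the two photons is slow. However, a small $\Omega$ produces of order $1/\Omega$ other crossings, and all of them must also be opened by $2g$. Adding the two costs gives, to leading order,
\begin{equation}
\alpha^2\ge\frac{2\sqrt2\,g\Omega}{\kappa}+\frac{2Ig^2}{\Omega}.
\label{budget}
\end{equation}
Optimizing over $\Omega$ yields Eq.~(\ref{main}).

For the optimal drive, set $g=\Delta_*/2$ and $\Omega=4Ig^2/\alpha^2\propto\alpha^{2/3}$. Let $n_0$ be the harmonic whose resonance lies closest to a point where $v|\omega'|=\kappa$. The waveform is
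\begin{align}
f(t)={}&\frac{\alpha}{\sqrt2}\cos\Omega t+\alpha\sin\Omega t\,\sin n_0\Omega t\nonumber\\
&+2g\sum_n\frac{c_n}{v_n}\cos n\Omega t ,
\label{drive}
\end{align}
where the sum covers the $s$-$p$ absorption band. Here $c_n=0$ for $|n-n_0|\le1$, $c_n=\pm2$ for $|n-n_0|=2$, and $c_n=\pm1$ otherwise. The first line uses half of the power to generate the cross links, and the comb uses the other half to open the remaining crossings. The signs of $c_n$ are free, and can be chosen so that the peak value of $|f|$ is also $O(\alpha)$.

Pumping requires changing only one weak tone, $a_{n_0}=g(1-e^{i\varphi})/v_{n_0}$. As $\varphi$ advances by $2\pi$, $B_{n_0}^-$ encircles zero once while $B_{n_0}^+$ does not. The Chern number is $\pm1$, and the minimum gap is asymptotically $\Delta_*$. For a cycle of duration $T_p$, the nonadiabatic amplitude is $O(1/\Delta_*T_p)$, uniformly in $q$.

To compare with two-photon driving, take the tight-binding form $\omega=\epsilon_{sp}-4t_r\cos q$ with constant $v$. A single tone at $\epsilon_{sp}/2$ gives $\Delta\simeq8|t_r|v\alpha^2/\epsilon_{sp}$, which is the gap $4|t_d|$ of Ref.~\cite{Kang20}. Equation~(\ref{main}) gives $\Delta_*=2^{-5/6}v\alpha^{4/3}$, from which the tunneling amplitude has dropped out. For the ratio $\epsilon_{sp}/|t_r|=13.4/0.54$ of that experiment, the leading-order enhancement is $1.7\,\alpha^{-2/3}$.

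The higher bands do not spoil the construction. Suppose that the $s$-$p$ absorption band overlaps no transition to a higher band, as is the case for $V_L=20E_r$, where $E_r=\pi^2/2m$. Then the evolution in the full lattice departs from Eq.~(\ref{model}) at a rate $O(\alpha^2)\ll\Delta_*$ at every $q$. At any other depth, the rate is $O(\alpha^{5/3})\ll\Delta_*$ outside an arbitrarily small fraction of the Brillouin zone.

The result has three limits of scope. First, it is asymptotic at fixed depth, and we do not claim an advantage at the strong driving, $\alpha\approx1.4$, of Ref.~\cite{Kang20}. Second, the budget constrains the lattice velocity. The rms force of the optimal drive is also $O(\alpha)$, but its slow tone displaces the lattice by an amount of order $\alpha^{1/3}$. Third, the gain concerns the direct gap, which governs adiabatic evolution at conserved quasimomentum. If the bands must also leave an interval of quasienergies empty across the whole zone, the period is bounded and $\Delta=O(\alpha^2)$. For such an indirect gap, two-photon driving already has the optimal exponent.

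In conclusion, we have found the largest direct topological gap of the weakly shaken $s$-$p$ ladder, together with a waveform that attains it. Its ratio to the two-photon gap diverges as the drive becomes weaker. The exact prefactor for $|w|\ge2$, and the corresponding optimum for Chern bands in 2D lattices, remain open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplemental Material}

\subsection{Bloch bands and two-band Hamiltonian}

In the comoving frame the exact Hamiltonian is $H_0+f(t)\hat v$, where $H_0$ describes the static lattice and $\hat v=p/m$. The diagonal elements of $\hat v$ are the group velocities, which gives Eq.~(\ref{model}). We need three properties of the static bands.

(i) In the basis $e^{i(q+2\pi l)x}$, $H_0$ is a real tridiagonal matrix with off-diagonal entries $-V_L/4$. Its eigenvalues are therefore simple and analytic in $q$. By the oscillation theorem~\cite{Teschl}, the lowest eigenvector $s_l$ is positive and the next one, $p_l$, changes sign exactly once, say at $l_0$. Choose $(l-l_0)p_l\ge0$. Orthogonality then gives
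\[
v=\frac{2\pi}{m}\sum_l(l-l_0)s_lp_l>0 .
\]
This fixes a real, smooth, periodic basis, and $v$ is even by parity.

(ii) On $(0,\pi)$, $E_s$ strictly increases and $E_p$ strictly decreases~\cite{Eastham}. Hence $\omega$ decreases from $\omega_+=\omega(0)$ to $\omega_-=\omega(\pi)>0$. We let $q_n\in[0,\pi]$ be the point where $\omega$ is closest to $n\Omega$, so that $\omega_n'\le0$.

(iii) No sum or difference of two distinct bands is constant. Indeed, all bands satisfy $D(E(q))=2\cos q$, where the Hill discriminant $D$ is entire, bounded as $E\to+\infty$, and unbounded as $E\to-\infty$~\cite{Eastham}. A constant sum or difference would make $D$ reflection symmetric or periodic.

Below, $c$, $C$, and all $O(\cdot)$ terms are uniform in $q$ and in the waveform, which only needs to be square integrable. We put $g=\Delta/2$ and $\eta=\alpha T$. Then $gT\le\pi/2$, and at every $q$
\begin{equation}
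|\bm u|\ge\sin gT,\qquad \|U\mp1\|\ge2\sin(gT/2)\ge 2gT/\pi .
\label{gap}
\end{equation}

Let $X(t)$ be the primitive of $f$ with zero mean. Both $\int_0^T|f|dt$ and $|X|$ are at most $\eta$. The rotation $e^{i\omega'X\sigma_z/2}$ turns Eq.~(\ref{model}) into the member $\lambda=1$ of the family
\begin{equation}
h_\lambda=\tfrac12\omega\sigma_z+vf\,\big(e^{i\lambda\omega'X}\sigma^++{\rm H.c.}\big),\qquad 0\le\lambda\le1 .
\end{equation}
This rotation changes neither the gap nor the invariants. We denote the one-period propagators by $U_\lambda$ and use $U=U_1$. For even $f$, $X$ is odd and $h_\lambda(T-t)=h_\lambda(t)^{\rm T}$. Thus $U_\lambda$ is a symmetric matrix and $u_y=0$. We define $w$ as the winding number of $u_z+iu_x$.

A correction to the Hamiltonian with time-averaged norm $O(\alpha^2)$ changes $U$ by $O(\alpha^2T)$ and $\Delta$ by $O(\alpha^2)$. It cannot affect Eqs.~(\ref{main}) and (\ref{wind}). The results therefore also hold for the dipole model $\frac12\omega(q+f)\sigma_z+\mu\dot f\sigma_x$ of Ref.~\cite{KangShin20}. After the transformation $e^{i\mu f\sigma_x}$ and a fixed rotation about $z$, that model equals Eq.~(\ref{model}) with $v=\mu\omega$, up to $O(f^2)$.

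\subsection{Floquet operator near the resonances}

Suppose that $\eta$ is small. In the interaction picture of $\omega\sigma_z/2$, the $k$th Dyson term is $O(\eta^k/k!)$. It is diagonal for even $k$ and off-diagonal for odd $k$. Hence
\begin{equation}
u_z=\sin\frac{\omega T}{2}+O(\eta^2),\qquad
u_x-iu_y=e^{-i\omega T/2}F_1+O(\eta^3),\qquad
F_\lambda=v\int_0^Tf\,e^{i\omega t+i\lambda\omega'X}dt .
\label{dyson}
\end{equation}
Write $\omega(q)=n\Omega+\delta$ with $|\delta|\le\Omega/2$. For a large fixed $K$, we call the set of $q$ with $|\delta|T\le K\eta^2$ the $n$th window. Outside the windows and on their boundaries,
\begin{equation}
(-1)^n\,{\rm sgn}(\delta)\,u_z\ge(K/\pi-C)\eta^2>0,
\label{out}
\end{equation}
with $C$ independent of $K$. Inside the $n$th window, expanding the exponential in $F_1$ gives
\begin{equation}
(-1)^n(u_x-iu_y)=Tv\,(a_n+\omega'\chi_n)+O(\eta^3),\qquad
\chi_n=\langle iXfe^{in\Omega t}\rangle .
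\label{in}
\end{equation}
This $\chi_n$ is the one in Eq.~(\ref{B}), and $|\chi_n|\le\alpha^2T$.

We will mostly use these formulas for $\alpha\to0$ with
\begin{equation}
c\,\alpha^{-2/3}\le T\le C\alpha^{-2/3}.
\label{regime}
\end{equation}
Then $\eta=O(\alpha^{1/3})$, $\chi_n=O(\alpha^{4/3})$, and $\eta^3/T=O(\alpha^{5/3})$. The windows shrink uniformly to the points $\pm q_n$. Near $\pm q_n$, the right side of Eq.~(\ref{in}) is therefore $T[(1+o(1))B_n^\pm+o(\alpha^{4/3})]$.

Assume in addition that $f$ is even and $g\ge c\alpha^{4/3}$. As in the band-inversion description of Ref.~\cite{Zhang20}, we compute $w$ as half the signed number of crossings of the line $u_z=0$. All crossings lie in the windows.

A window containing $q=0$ or $\pi$ is a single interval, with the same sign of $u_z$ at both ends. Any other nonempty window consists of two intervals. With increasing $q$, $(-1)^nu_z$ passes from positive to negative across the interval at $q_n$, and in the opposite direction at $-q_n$. At each zero of $u_z$, Eq.~(\ref{gap}) forces $|B_n^\pm|\ge(1-o(1))g$, so $(-1)^nu_x$ has the sign of $B_n^\pm$ there. The single-interval windows thus contribute nothing, and summing over the others gives
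\begin{equation}
w=\frac12\sum_n\big({\rm sgn}\,B_n^+-{\rm sgn}\,B_n^-\big).
\label{w}
\end{equation}
A term is nonzero only if $|\omega_n'\chi_n|>|a_n|$. In that case $\kappa|\chi_n|\ge\min_\pm|B_n^\pm|\ge(1-o(1))g$.

\subsection{Upper bound on the gap}

\subsubsection{Short periods}

Since $h_0$ is even in $q$, so is $U_0$. A map that is invariant under the orientation-reversing reflection $q\to-q$ has degree zero. Thus a gapped $U_0$ has zero winding number, and a gapped loop of such operators has zero Chern number.

For a topological drive, it follows that $U_\lambda(q)=\pm1$ for some $q$ and $\lambda$. For a pump, this holds for at least one waveform of the loop, and we consider only that waveform from now on. At this $q$,
\[
\|U\mp1\|=\|U_1-U_\lambda\|\le\int_0^T v|\omega'||f||X|\,dt\le\kappa\eta^2 .
\]
Together with Eq.~(\ref{gap}), this gives for every $T$ and $\alpha$
\begin{equation}
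g\le\frac\pi2\kappa\alpha^2T .
\label{short}
\end{equation}
Any scheme with a bounded period therefore has $\Delta=O(\alpha^2)$.

For small $\eta$ the estimate can be sharpened. The condition $U_\lambda=\pm1$ implies $|\delta|T=O(\eta)$. The Dyson terms of order two and higher in $U_1$ and $U_\lambda$ differ by $O(\eta^3)$, and $|F_1-F_\lambda|=(1-\lambda)Tv|\omega'\chi_n|+O(\eta^3)$. Since $gT=O(\eta^2)$, some harmonic $n$ with $n\Omega\ge\omega_--O(\alpha)$ satisfies
\begin{equation}
g\le\kappa|\chi_n|+O(\eta^3/T).
\label{cross}
\end{equation}

\subsubsection{Long periods}

For large $\eta$ the Dyson series is no longer useful. We divide the period into $M=\lceil\alpha T\rceil$ blocks $[t_j,t_{j+1}]$ of length $\tau=T/M\le1/\alpha$. For each $\nu\in(2\pi/\tau)\mathbb Z\cap[\omega_-,\omega_+]$, take $q$ with $\omega(q)=\nu$. In the frame rotating at $\nu$, Eq.~(\ref{model}) on block $j$ becomes $\frac12f\omega'\sigma_z+\dot Y$, where
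\[
Y=v\,(G_{j\nu}\sigma^++{\rm H.c.}),\qquad G_{j\nu}(t)=\int_{t_j}^tf(t')e^{i\nu t'}dt' .
\]

Let $V$ and $Z$ be the propagators from $t_j$ with and without the term $\dot Y$. Then $\frac{d}{dt}(V^\dagger Z)=iV^\dagger\dot YZ$. Integrating by parts, with $\|\dot V\|,\|\dot Z\|\le C|f|$, bounds $\|V-Z\|$ at the end of the block by $v|G_{j\nu}(t_{j+1})|+C\int|f||G_{j\nu}|dt$. The product of the $Z$'s over all blocks is the identity because $\langle f\rangle=0$, and the rotating frame contributes only a sign at time $T$. Hence
\begin{equation}
2\sin\frac{gT}{2}\le\sum_j\Big[v|G_{j\nu}(t_{j+1})|+C\int_{t_j}^{t_{j+1}}|f||G_{j\nu}|\,dt\Big].
\label{block}
\end{equation}

Put $e_j=\int_{t_j}^{t_{j+1}}f^2dt$, so that $\sum_je_j\le\alpha^2T$. Parseval's identity gives $\sum_\nu|G_{j\nu}(t)|^2\le\tau e_j$. If $\tau\ge4\pi/(\omega_+-\omega_-)$, there are at least $c\tau$ values of $\nu$. Taking the $\ell^2$ norm of Eq.~(\ref{block}) over $\nu$ gives
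\[
c\sqrt\tau\,gT\le C\sum_j\big(\sqrt{\tau e_j}+\tau e_j\big)\le C\alpha T(1+\alpha\tau),
\]
that is, $g\le C\alpha/\sqrt\tau$. Either $M=1$ and $\tau=T$, or $\tau\ge1/(2\alpha)$. For small $\alpha$ and $T\ge4\pi/(\omega_+-\omega_-)$, we conclude that
\begin{equation}
g\le C\max\{\alpha T^{-1/2},\,\alpha^{3/2}\}.
\label{long}
\end{equation}

\subsubsection{Power budget}

It suffices to consider sequences of topological drives with $\alpha\to0$ and $g\ge c\alpha^{4/3}$. For these, Eqs.~(\ref{short}) and (\ref{long}) imply Eq.~(\ref{regime}) and $g=O(\alpha^{4/3})$.

Take the harmonic $n$ of Eq.~(\ref{cross}) and fix an integer $L$. Since $\Omega\to0$, eventually $n>2L$. The tones $l$ and $n\pm l$ with $1\le l\le L$ are then distinct, and they carry the power
\[
\mathcal P_L=2\sum_{l=1}^L\big(|a_l|^2+|a_{n-l}|^2+|a_{n+l}|^2\big).
\]
In the sum defining $\chi_n$, we use $x(y+z)\le(x^2+y^2+z^2)/\sqrt2$ for $|l|\le L$, and the Cauchy--Schwarz inequality for $|l|>L$. This gives $\Omega|\chi_n|\le\mathcal P_L/(2\sqrt2)+\alpha^2/L$, so
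\begin{equation}
\mathcal P_L\ge\frac{2\sqrt2\,g\Omega}{\kappa}-\frac{2\sqrt2\,\alpha^2}{L}-o(\alpha^2).
\label{P1}
\end{equation}

Next we use Eq.~(\ref{block}), where now $M=1$. For every $k$ with $k\Omega\in[\omega_-,\omega_+]$, it reads $2\sin(gT/2)\le Tv_k|a_k|+r_k$, and Parseval's identity gives $(\sum_kr_k^2)^{1/2}\le C\eta^2=o(\alpha T)$. As a Riemann sum, $\Omega\sum_kv_k^{-2}\to I$. This limit is unchanged if we omit the finitely many tones counted in $\mathcal P_L$, which we indicate by a prime. The triangle inequality in $\ell^2$ then gives
\begin{equation}
2{\sum_k}'|a_k|^2\ge\frac{2Ig^2}{\Omega}-o(\alpha^2).
\label{P2}
\end{equation}

The left sides of Eqs.~(\ref{P1}) and (\ref{P2}) add up to at most $\alpha^2$. Since $L$ is arbitrary, Eq.~(\ref{budget}) holds up to $o(\alpha^2)$. The inequality of arithmetic and geometric means yields
\begin{equation}
g^3\le(1+o(1))\frac{\kappa\alpha^4}{16\sqrt2\,I}=(1+o(1))\Big(\frac{\Delta_*}{2}\Big)^3 .
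\end{equation}
This proves the upper bound $\Delta_*$ for pumps and for all $w\ne0$.

\subsubsection{Higher winding numbers}

By Eq.~(\ref{w}), at least $|w|$ positive harmonics have $\kappa|\chi_n|\ge(1-o(1))g$. On the other hand,
\[
|X|\le\sum_{l\ne0}\frac{|a_l|}{|l|\Omega}\le\frac{\pi\alpha}{\sqrt3\,\Omega},\qquad
\sum_{n>0}|\chi_n|^2\le\frac12\langle X^2f^2\rangle\le\frac{\pi^2\alpha^4}{6\Omega^2}.
\]
Up to factors $1+o(1)$, we thus have $\sqrt{|w|}\,g\Omega\le\pi\kappa\alpha^2/\sqrt6$, while Eq.~(\ref{P2}) gives $\Omega\ge2Ig^2/\alpha^2$. Eliminating $\Omega$ gives $(\Delta/\Delta_*)^3\le8\pi/\sqrt{3|w|}+o(1)$. Since $(8\pi/\sqrt3)^{1/3}<2.44$, this completes the upper bound in Eq.~(\ref{wind}).

\subsubsection{Indirect gap}

With the scalar term restored, the determinant of the two-band Floquet operator is $e^{-i(E_s+E_p)T}$. If some quasienergy is avoided at all $q$, both eigenphases can be chosen continuously within one interval of length $2\pi$. Their sum then varies by less than $4\pi$, so
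\[
T\,\big[\max_q(E_s+E_p)-\min_q(E_s+E_p)\big]<4\pi .
\]
By property (iii), this bounds $T$. Equation~(\ref{short}) then gives $\Delta=O(\alpha^2)$ for every topological drive with an indirect gap.

\subsection{Frequency-comb driving scheme}

\subsubsection{Gap and winding number}

Fix $w\ne0$ and set
\[
g=\frac{\Delta_*}{2|w|^{1/6}},\qquad \Omega=\frac{4Ig^2}{\alpha^2},\qquad b=\frac{\alpha\,{\rm sgn}\,w}{4\sqrt{|w|}} .
\]
Here $g$ is a design parameter, and Eq.~(\ref{regime}) holds. Let $n_k=n_0+5k$ for $0\le k<|w|$. We choose the real amplitudes
\begin{equation}
a_1=\frac{\alpha}{\sqrt8},\qquad a_{n_k}=0,\qquad a_{n_k\mp1}=\pm b,\qquad
|a_{n_k\pm2}|=\frac{2g}{v_{n_k\pm2}} .
\end{equation}
Every other harmonic with $n\Omega\in[\omega_--\Omega,\omega_++\Omega]$ has $a_n=\pm g/v_n$, and the remaining ones vanish. For $w=1$ this is Eq.~(\ref{drive}). The slow tone, the strong tones $n_k\pm1$, and the comb carry the powers $\alpha^2/4$, $\alpha^2/4$, and $(1+o(1))\alpha^2/2$. Any excess over the budget is removed by rescaling $\alpha$ by $1-o(1)$.

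In $\chi_n$, the terms with $|l|>1$ have $|l|\Omega\ge\omega_-/2$. Therefore
\[
\chi_n=\frac{a_1(a_{n+1}-a_{n-1})}{\Omega}+O(\alpha^2).
\]
The comb contributes only $O(\alpha g/\Omega)=o(g)$ to this expression. Our parameters satisfy $2\kappa a_1|b|/\Omega=g$, and $v_n\omega_n'\to-\kappa$ for bounded $n-n_0$. Up to $o(g)$, the couplings are thus
\begin{equation}
B_{n_k}^\pm=\pm g\,{\rm sgn}\,w,\qquad
|B_n^\pm|\ge
\begin{cases}
c\alpha, & |n-n_k|=1,\\
3g/2, & |n-n_k|=2,\\
g, & \text{in all other windows}.
\end{cases}
\end{equation}
The ratio $gT/\eta^2$ is independent of $\alpha$, so for large $K$, Eq.~(\ref{out}) gives $|u_z|\ge gT$ outside the windows. Hence $|\bm u|\ge(1-o(1))gT$ at every $q$, and $\Delta\ge(2-o(1))g$. Only the harmonics $n_k$ contribute to Eq.~(\ref{w}), each with ${\rm sgn}\,w$. This proves the lower bound in Eq.~(\ref{wind}).

The signs of the comb amplitudes played no role. We may take them from the Rudin--Shapiro sequence $\rho_n=\pm1$, which satisfies $|\sum_{n=1}^N\rho_ne^{in\theta}|\le5\sqrt N$ for all $N$ and $\theta$~\cite{Rudin59}. Since $1/v_n$ has bounded total variation, summation by parts bounds the peak value of the comb by $Cg/\sqrt\Omega=O(\alpha)$. The exponent $4/3$ is therefore also optimal under a peak-amplitude constraint.

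\subsubsection{Charge pump}

Take $w=1$ and add the tone $a_{n_0}=z/v_{n_0}$, with $z$ in the disk $\mathcal D=\{|z-g|\le g\}$. This adds $o(\alpha^2)$ to the power and changes the couplings in the other windows by $o(g)$, while $B_{n_0}^\pm=z\pm g+o(g)$. Since $|z+g|\ge g$ on $\mathcal D$, the vector $\bm u$ can vanish only in the window interval $\mathcal J$ around $-q_{n_0}$. Along the loop $\partial\mathcal D$, given by $z=g(1-e^{i\varphi})$, the gap is at least $(2-o(1))g$.

The Chern number of this loop equals the degree of $\bm u/|\bm u|$ on the boundary of the cylinder $\mathcal J\times\mathcal D$. On its side, $(-1)^{n_0}(u_x-iu_y)/T=z-g+o(g)$. On its two caps, $(-1)^{n_0}u_z$ has the sign of $\delta$. The straight-line homotopy from $(-1)^{n_0}(u_x-iu_y,u_z)/T$ to $(z-g,\delta)$ therefore never vanishes on the boundary. The degree is $\pm1$, which completes the proof of Eq.~(\ref{main}).

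For the adiabatic estimate, advance $\varphi$ by $2\pi/N$ after each period, so that $T_p=NT$. In the frame of Eq.~(\ref{model}), the first two $\varphi$ derivatives of $U$ are $O(gT)$, while $|\bm u|\ge cgT$. The parallel-transported eigenvectors $\psi_\pm$ thus have bounded first and second derivatives. The eigenvalues $\mu_\pm$ have derivatives $O(gT)$ and satisfy $|\mu_+-\mu_-|=2|\bm u|$. Define
\[
\Phi=\psi_++\beta\psi_-,\qquad
\beta=\frac{2\pi}{N}\,\frac{\langle\psi_-|\partial_\varphi\psi_+\rangle}{\mu_-/\mu_+-1}.
\]
Both $\beta$ and $\partial_\varphi\beta$ are $O(1/NgT)$. The terms of first order in $1/N$ cancel by construction, leaving
\[
U(\varphi)\Phi(\varphi)=\mu_+\Phi(\varphi+2\pi/N)+O(1/N^2gT).
\]
Summing over the $N$ periods gives a total error $O(1/gT_p)$.

\subsection{Effect of the higher bands}

At fixed $q$, let $P$ project onto the $s$ and $p$ states and let $Q=1-P$. Denote the exact propagator by $\mathcal U(t)$, and the two-band propagator including its scalar part by $U_P(t)$. Let $d_n(q)$ be the distance from $n\Omega$ to the nearest transition frequency from $s$ or $p$ to a higher band. Where $d_n>0$ for all tones present, define $S=QSP$ by
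\[
S(t)|\gamma\rangle=\sum_na_ne^{-in\Omega t}\,(E_\gamma+n\Omega-H_0)^{-1}Q\hat v|\gamma\rangle,\qquad\gamma=s,p .
\]
It satisfies $i\dot S+[S,H_0]=fQ\hat vP$, and consequently
\[
(i\partial_t-H_0-f\hat v)(P+S)U_P=f\,(S\hat vP-\hat vS)U_P .
\]

The Bloch functions are smooth and $\hat v^2\le(2H_0+V_L)/m$. The $n$th Fourier coefficients of $S$ and $\hat vS$ therefore have Hilbert--Schmidt norms at most $C|a_n|/d_n$. Duhamel's formula, the Cauchy--Schwarz inequality, and Parseval's identity give, at integer multiples $t$ of $T$,
\begin{equation}
\big\|\mathcal U(t)[P+S(0)]-[P+S(0)]U_P(t)\big\|\le\Gamma t,\qquad
\Gamma=C\alpha\Big(\sum_n\frac{|a_n|^2}{d_n^2}\Big)^{1/2}.
\label{leak}
\end{equation}

If all tones have $d_n$ above a fixed positive constant, then $\Gamma=O(\alpha^2)$. For every such waveform, the dressed two-band Floquet states solve the full problem to an accuracy $O(\alpha^2)$ in quasienergy. The comb drive meets this condition whenever $[\omega_-,\omega_+]$ contains no transition to a higher band.

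As an example, the band edges at $V_L=20E_r$ are the tabulated Mathieu characteristic values at parameter $5$~\cite{McLachlan}. In units of $E_r$, the $s$, $p$, and $d$ bands are $[-5.800,-5.790]$, $[1.858,2.099]$, and $[7.449,9.236]$, and the next band begins at $11.549$. The $s$-$p$ frequencies lie in $[7.64,7.90]$, whereas all other transitions from $s$ or $p$ lie in $[5.34,7.38]$ or above $9.44$.

At an arbitrary depth, only finitely many higher transitions can meet the comb, and each is a nonconstant analytic function of $q$ by properties (i) and (iii). Given $\xi>0$, remove neighborhoods of their critical points that cover a fraction $\xi/2$ of the zone. On the remainder their slopes are bounded away from zero. The momenta at which a transition lies within $y\Omega$ of a comb tone, or within $yE_r$ of a strong tone, then have measure $O(y)$. Fix $y$ so that they cover a fraction below $\xi/2$. At all other momenta,
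\[
\Gamma\le C_\xi\,\alpha\,(g/\Omega+\alpha)=O(\alpha^{5/3}).
\]

In both cases the dressing for the comb drive is small, since $\|S(0)\|\le C\sum_n|a_n|/d_n=O(\alpha^{2/3}|\ln\alpha|)$. Its total variation over a pump cycle is $O(\alpha^{2/3})$. For $T_p=\Lambda/\Delta_*$ with any fixed $\Lambda$, the exact and two-band evolutions at these momenta therefore differ by $o(1)$ over the whole cycle.

\begin{thebibliography}{99}
\bibitem{Cooper19} N. R. Cooper, J. Dalibard, and I. B. Spielman, Rev. Mod. Phys. \textbf{91}, 015005 (2019).
\bibitem{Eckardt17} A. Eckardt, Rev. Mod. Phys. \textbf{89}, 011004 (2017).
\bibitem{Thouless83} D. J. Thouless, Phys. Rev. B \textbf{27}, 6083 (1983).
\bibitem{Zheng14} W. Zheng and H. Zhai, Phys. Rev. A \textbf{89}, 061603(R) (2014).
\bibitem{Zhang14} S.-L. Zhang and Q. Zhou, Phys. Rev. A \textbf{90}, 051601(R) (2014).
\bibitem{Kang20} J. H. Kang, J. H. Han, and Y. Shin, arXiv:1902.10304; New J. Phys. \textbf{22}, 013023 (2020).
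\bibitem{Creutz99} M. Creutz, Phys. Rev. Lett. \textbf{83}, 2636 (1999).
\bibitem{Sun17} N. Sun and L.-K. Lim, Phys. Rev. B \textbf{96}, 035139 (2017).
\bibitem{KangShin20} J. H. Kang and Y. Shin, Phys. Rev. A \textbf{102}, 063315 (2020).
\bibitem{Sandholzer22} K. Sandholzer, A.-S. Walter, J. Minguzzi, Z. Zhu, K. Viebahn, and T. Esslinger, Phys. Rev. Research \textbf{4}, 013056 (2022).
\bibitem{Minguzzi22} J. Minguzzi, Z. Zhu, K. Sandholzer, A.-S. Walter, K. Viebahn, and T. Esslinger, Phys. Rev. Lett. \textbf{129}, 053201 (2022).
\bibitem{Bae24} D. Bae, J. Park, M. Kim, H. Kwak, J. Kwon, and Y. Shin, Phys. Rev. Research \textbf{6}, 043122 (2024).
\bibitem{Zhao26} P. Zhao, Y. Wei, Z. Hu, S. Jin, X. Chen, and X.-J. Liu, arXiv:2603.01760.
\bibitem{Verdeny14} A. Verdeny, {\L}. Rudnicki, C. A. M\"uller, and F. Mintert, arXiv:1401.7446; A. Verdeny and F. Mintert, arXiv:1502.07350.
\bibitem{Castro22} A. Castro \textit{et al.}, arXiv:2203.03387.
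\bibitem{Onishi24} Y. Onishi and L. Fu, arXiv:2306.00078.
\bibitem{Teschl} G. Teschl, \textit{Jacobi Operators and Completely Integrable Nonlinear Lattices} (AMS, Providence, 2000), Chap.~4.
\bibitem{Eastham} M. S. P. Eastham, \textit{The Spectral Theory of Periodic Differential Equations} (Scottish Academic Press, Edinburgh, 1973).
\bibitem{Zhang20} L. Zhang, L. Zhang, and X.-J. Liu, Phys. Rev. Lett. \textbf{125}, 183001 (2020).
\bibitem{Rudin59} W. Rudin, Proc. Amer. Math. Soc. \textbf{10}, 855 (1959).
\bibitem{McLachlan} N. W. McLachlan, \textit{Theory and Application of Mathieu Functions} (Clarendon Press, Oxford, 1947).
\end{thebibliography}

\end{document}
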